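\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\eps}{\varepsilon}
\newcommand{\mt}[1]{\mathtt{#1}}

\title[Planar word-representable graphs and the representation number]{Planar Word-Representable Graphs and the Inapproximability of the Representation Number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A word represents a graph if its alternating pairs of letters are exactly the edges. The representation number $R(G)$ is the least $k$ such that $G$ is represented by a word with $k$ copies of every letter.

We prove that recognizing word-representable planar graphs is NP-complete. In fact, it is NP-hard to distinguish planar graphs with $R(G)\le 3$ from planar graphs that no word represents. So the problem of classifying word-representable planar graphs has no solution by efficiently verifiable obstructions, unless NP${}={}$coNP. On the positive side, every planar graph without an induced diamond is word-representable.

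We also determine the approximability of the representation number up to a constant factor. Given an $n$-vertex graph of maximum degree at most $7$ together with a word representing it, it is NP-hard to distinguish $R(G)\le 3$ from $R(G)\ge n/85$. Unless P${}={}$NP, this gives a negative answer to the question of Halld\'orsson, Kitaev and Pyatkin whether the representation number can be approximated as a function of itself.
\end{abstract}

\maketitle

\section{Introduction}

Two letters $x$ and $y$ \emph{alternate} in a word if deleting all other letters leaves $xyxy\cdots$ or $yxyx\cdots$. A word \emph{represents} the graph whose vertices are its letters and whose edges are its alternating pairs, and graphs arising in this way are \emph{word-representable}. For instance, $abcabc$ represents a triangle and $abacbc$ represents a path.

A word is \emph{$k$-uniform} if it has exactly $k$ copies of each letter, and the graph it represents is then \emph{$k$-word-representable}. Every word-representable graph $G$ has this property for some $k$ \cite{KP}. The least such $k$ is the \emph{representation number} $R(G)$.

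Halld\'orsson, Kitaev and Pyatkin \cite{HKP} characterized word-representable graphs by means of semi-transitive orientations. They deduced that all 3-colorable graphs are word-representable, and that $R(G)\le 2n$ for word-representable graphs on $n$ vertices. Each of these consequences leads to a basic problem that has remained open.

\begin{itemize}
\item[] {\bf Planar graphs.} Planar graphs are 4-colorable, and some of them, such as the wheel with five spokes, are not word-representable. Which planar graphs are word-representable? This problem is highlighted in the survey \cite[Section 8.2]{K17} and again in \cite{RH}.\smallskip

\item[] {\bf Short representations.} If $G$ is $k$-word-representable, can one efficiently find an $f(k)$-uniform representation, for some function $f$? Can one at least estimate $R(G)$ within a function of itself? This is the second of the two problems that conclude \cite{HKP}.
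\end{itemize}
\medskip

\noindent {\bf Our results.}
Our first main result, Theorem~\ref{thm:planar}, says that \emph{it is NP-hard to distinguish 3-word-representable planar graphs from planar graphs that are not word-representable}. So recognition is NP-complete for planar graphs, and these graphs have no characterization by a verifiable list of forbidden induced subgraphs unless NP${}={}$coNP. The reduction relies on triangles that share an edge, and this is unavoidable: by Theorem~\ref{thm:diamond}, every planar graph without an induced \emph{diamond} ($K_4$ minus an edge) is word-representable.

Our second main result, Theorem~\ref{thm:gap}, says that \emph{it is NP-hard to distinguish $R(G)\le 3$ from $R(G)\ge n/85$, even when a word representing $G$ is given}. The number $3$ is best possible, since the 2-word-representable graphs are the circle graphs (see \cite{HKP}), which are recognizable in polynomial time \cite{Sp}. The number $n/85$ is best possible up to a constant factor. Thus the $O(n)$ approximation ratio provided by the construction in \cite{HKP} is optimal, unless P${}={}$NP.

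Both results hold for $K_4$-free graphs of maximum degree at most $7$. They rest on one structural fact, Theorem~\ref{thm:wires}. In a uniform word the letters of a triangle appear in one of two cyclic orders. A strip of triangles of bounded length can carry this bit between two arbitrarily distant places of the word, without raising the number of copies above three.
\medskip

\noindent {\bf An application to scheduling.}
As explained in \cite{HKP}, a uniform word can be read as one period of a schedule of recurring tasks, in which exactly the prescribed pairs of tasks alternate. A period of length $O(n^2)$ exists whenever any schedule does. By Theorem~\ref{thm:gap}, even with a valid schedule at hand, it is NP-hard to tell whether length $3n$ suffices or length $n^2/85$ is needed.
\medskip

\noindent {\bf Related work.}
The NP-hardness of recognition in \cite{HKP} comes from that of cover graphs \cite{Br,NR}. Those instances are triangle-free, whereas triangle-free planar graphs are all word-representable by Gr\"otzsch's theorem. Work on planar graphs has concentrated on triangulations of various kinds \cite{AKM,Gl}. Most recently, Roy and Hariharasubramanian \cite{RH} gave a characterization of word-representable near-triangulations by forbidden induced subgraphs.

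The hardness results for $R(G)$ in \cite{HKP} are inherited from poset dimension. Deciding whether $R(G)\le k$ is NP-complete for each $k\ge3$, by \cite{Ya}, and approximation within $n^{1-\epsilon}$ is hard, by \cite{CLN}. Neither statement excludes a guarantee depending on the optimum alone. Further links with posets are developed in \cite{HHMO}, and the largest representation number of a bipartite graph is studied in \cite{CD}.

We use several earlier ideas. Counting forward and backward edges on cycles, and turning sources into sinks, are standard in the theory of cover graphs; see Pretzel \cite{Pr}. Lemma~\ref{lem:glue} is an analogue for two vertices of gluing words at one vertex \cite{K13}. Our wires are modeled on the result of Kitaev and Pyatkin \cite{KP} that adding a long path preserves 3-word-representability. The graph in Section~\ref{sec:number} is built around Kelly's planar posets of large dimension \cite{Ke}.
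\medskip

\noindent {\bf Organization of the paper.}
Section~\ref{sec:def} introduces the sign of an edge and recalls the facts we need. Section~\ref{sec:wires} constructs the wires. Section~\ref{sec:planar} deals with planar graphs, and Section~\ref{sec:number} with the representation number. Section~\ref{sec:open} poses two questions.

\section{Definitions and Properties}\label{sec:def}

A \emph{factor} of a word is a block of consecutive letters. The \emph{restriction} of a word to a set of letters is obtained by deleting all other letters; it represents the corresponding induced subgraph. Reversing or cyclically shifting a uniform word does not change its graph \cite{KP}, so we regard uniform words as written on a circle. A concatenation of 3-uniform words over disjoint alphabets represents the disjoint union of their graphs.

An acyclic orientation is \emph{semi-transitive} if the vertices of every directed path with adjacent ends form a clique. We use the main theorem of \cite{HKP} in the following form, which is what its proof gives.

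\begin{theorem}[\cite{HKP}]\label{thm:HKP}
If a word represents $G$, then directing every edge away from the end that occurs first gives a semi-transitive orientation. Conversely, from a semi-transitive orientation of an $n$-vertex graph one can compute, in polynomial time, a $k$-uniform representing word with $k\le 2n$.
\end{theorem}

Thus every starting point on a cyclic uniform word gives a semi-transitive orientation. Moving the starting point past a copy of $v$ turns $v$ from a source into a sink and changes nothing else.

Given an orientation and an edge $uv$, put $\eps(u,v)=1$ if $u\to v$ and $\eps(u,v)=-1$ otherwise. When a path or cycle $C$ is traversed, its \emph{charge} $\delta(C)$ is the sum of $\eps$ over its steps, that is, the number of forward edges minus the number of backward edges. Turning a source into a sink does not change the charge of a cycle. So a cyclic uniform word determines the charges of all cycles.

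\begin{lemma}\label{lem:cycles}
An acyclic orientation is semi-transitive if and only if every cycle whose vertices do not form a clique has at least two forward and at least two backward edges.
\end{lemma}

\begin{proof}
A cycle with exactly one edge in one of the directions is the same thing as a directed path of length at least two together with the edge joining its ends.
\end{proof}

Consider a semi-transitive orientation of a $K_4$-free graph. Triangles have charge $\pm1$, and 4-cycles have charge $0$ by Lemma~\ref{lem:cycles}. A \emph{port} is an ordered pair $(x,y)$ such that $xy$ is an edge of some triangle $xyz$. Its \emph{sign} is $\sigma(x,y)=\delta(xyz)$. This does not depend on $z$, since $\delta(xyz)-\delta(xyz')=\delta(yzxz')=0$. For every triangle $xyz$ we have
\begin{equation}\label{eq:sign}
\sigma(x,y)=\sigma(y,z)=\sigma(z,x)=-\sigma(y,x).
\end{equation}

The restriction of a $k$-uniform representing word to the triangle is the cyclic word $(xyz)^k$ if $\sigma(x,y)=1$, and $(yxz)^k$ otherwise. We say that the word \emph{displays} $+1$ at the port $(x,y)$ if $xy$ is a factor, and that it displays $-1$ there if $yx$ is a factor. A displayed value is therefore always the sign of the port.

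\section{Joining Ports by Wires}\label{sec:wires}

We begin with a way of gluing two words along two letters.

\begin{lemma}\label{lem:glue}
Let $W$ and $W'$ be cyclic $3$-uniform words whose only common letters are $x$ and $y$. Suppose that
\begin{align*}
W&=c_1\,c_2\,A_2\,c_3\,A_3\,c_4\,A_4\,c_5\,A_5\,c_6\,A_6,\\
W'&=c_1\,B_1\,c_2\,B_2\,c_3\,c_4\,B_4\,c_5\,B_5\,c_6\,B_6,
\end{align*}
where $c_1,\ldots,c_6\in\{x,y\}$ and the words $A_i,B_i$ may be empty. Then
\[
W''=c_1\,B_1\,c_2\,B_2A_2\,c_3\,A_3\,c_4\,A_4B_4\,c_5\,B_5A_5\,c_6\,A_6B_6
\]
restricts to both $W$ and $W'$ and represents the union of their graphs. Every factor of $W$ or $W'$ that avoids $x$ and $y$ is a factor of $W''$.
\end{lemma}

\begin{proof}
The claims about restrictions and factors are immediate. Deleting $x$ and $y$ from $W''$ leaves the cyclic word
\[
(B_6B_1B_2)(A_2A_3A_4)(B_4B_5)(A_5A_6).
\]
Each remaining letter of $W$ occurs at least twice in one of the two $A$-blocks. So it alternates with no remaining letter of $W'$.
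\end{proof}

For $\ell\ge4$, the \emph{strip} $S_\ell$ has vertices $v_1,\ldots,v_\ell$, with $v_i$ and $v_j$ adjacent when $|i-j|\in\{1,2\}$. Let $U_\ell$ be the word obtained by placing $v_i$ at the points
\[
3i,\qquad 3i+7,\qquad 3i+14
\]
of the real line and reading from left to right. Two letters $v_i,v_j$ alternate exactly when $3|i-j|<7$, so $U_\ell$ represents $S_\ell$. This word begins with $v_1v_2$, ends with $v_{\ell-1}v_\ell$, and has the factor $v_{i+2}v_i$ for every $i\le \ell-2$. Reversing it and renaming each $v_i$ as $v_{\ell+1-i}$ gives $U_\ell$ again.

Let $(x,y)$ and $(x',y')$ be vertex-disjoint ports of a $K_4$-free graph $H$. A \emph{wire} from $(x,y)$ to $(x',y')$ is a copy of $S_\ell$, with $\ell\in\{24,25\}$, in which
\[
(v_1,v_2)=(x,y),\qquad (v_{\ell-1},v_\ell)=(x',y'),
\]
and all other vertices are new. It adds one to the degrees of $x$ and $y'$, and two to those of $y$ and $x'$. In the next two lemmas, $G$ denotes $H$ with such a wire added. Then $H$ is an induced subgraph of $G$, and $G$ is $K_4$-free because the neighborhood of each new vertex induces a path.

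\begin{lemma}\label{lem:orient}
A semi-transitive orientation of $H$ extends to a semi-transitive orientation of $G$ if and only if $\sigma(x,y)=\sigma(x',y')$.
\end{lemma}

\begin{proof}
In a semi-transitive orientation of $G$, all ports $(v_i,v_{i+1})$ have the same sign by \eqref{eq:sign}. This proves necessity.

For sufficiency, first consider adding an \emph{ear} to a semi-transitively oriented $K_4$-free graph. By this we mean a new vertex $t$ adjacent to just the two vertices of a port $(u,v)$, with edges oriented so that $\delta(uvt)=\sigma(u,v)$. We claim that the orientation stays semi-transitive. Take a cycle $C$ of length at least four through $t$, and replace $utv$ by $uv$. If the result is a triangle $uvz$, then $\delta(C)=\pm(\delta(uvt)-\delta(uvz))=0$. Otherwise the result has at least two edges in each direction. So does $C$, because $\eps(u,t)$ or $\eps(t,v)$ equals $\eps(u,v)$. This proves the claim.

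Reversing all arcs if necessary, assume that both signs are $+1$. Let $J$ consist of $3$ and $5$, together with $1$ if $y\to x$, and $\ell-1$ if $y'\to x'$. For $i<j$, orient a wire edge as $v_j\to v_i$ if $J$ meets $\{i,\ldots,j-1\}$, and as $v_i\to v_j$ otherwise. This agrees with the orientation of $H$. As $J$ has no two consecutive elements, each triangle $v_iv_{i+1}v_{i+2}$ has charge $+1$.

For $r\in\{3,5,7,9\}$, let $E_r$ be the set of the three wire edges $v_iv_j$ with $i\le r<j$. These four sets are disjoint. The arcs of $E_3$ and $E_5$ point to the smaller index, and those of $E_7$ and $E_9$ to the larger one.

Let $C$ be a cycle of $G$ of length at least four. We must find two edges of $C$ in each direction. Each graph $G-E_r$ arises from $H$ by adding ears, so we may assume that $C$ meets all four sets. Let $\nu_r$ be the number of edges of $E_r$ that $C$ traverses towards the larger index, minus the number it traverses towards the smaller one. For $r=3,5,7$, the edges with exactly one end in $\{v_{r+1},v_{r+2}\}$ are those of $E_r\cup E_{r+2}$. Hence $\nu_3=\nu_5=\nu_7=\nu_9$. Traverse $C$ so that this number is non-negative. Then each $E_r$ has an edge traversed towards the larger index. Two of these four edges are backward and two are forward.
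\end{proof}

The next lemma is the key step. The wire is a fixed graph, while the two ports may be anywhere in the word.

\begin{lemma}\label{lem:word}
Suppose that a $3$-uniform word $W$ represents $H$ and displays the same sign at $(x,y)$ and $(x',y')$. Then $G$ is represented by a $3$-uniform word containing every factor of $W$ that avoids $x,y,x',y'$.
\end{lemma}

\begin{proof}
By symmetry under reversal, assume that $xy$ and $x'y'$ are factors of $W$. Split the wire into the strips on $v_1,\ldots,v_{12}$ and on $v_{13},\ldots,v_\ell$. Let $U$ and $U'$ be their words, which are copies of $U_{12}$ and $U_{\ell-12}$.

Both $W$ and $U$ restrict to $(xy)^3$ and have a factor $xy$. So they can be shifted into the form required by Lemma~\ref{lem:glue}, and we glue them. In the same way we glue $U'$ to the result along $x'$ and $y'$. Write $p,q,p',q'$ for $v_{11},v_{12},v_{13},v_{14}$. The word $W_1$ so obtained represents $G$ without the three edges $pp'$, $qp'$ and $qq'$.

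The part of $U$ to the right of the point $20$ avoids $x$ and $y$, so it is a factor of $W_1$. It has the form $Fpq$, where $F$ restricts to $pqpq$ and contains all copies of $v_7,\ldots,v_{10}$. All copies of $v_1,\ldots,v_6$ precede the first $p$ in $U$. Hence:
\begin{itemize}
\item[$(*)$] a letter other than $p,q$ that occurs in $F$ after the first $p$ has all its copies in $F$.
\end{itemize}
Symmetrically, $W_1$ has a factor $p'q'F'$ coming from the beginning of $U'$. Here $F'$ restricts to $p'q'p'q'$, and a letter other than $p',q'$ that occurs in $F'$ before the last $q'$ has all its copies in $F'$.

We now move four letters. Remove the $pq$ that follows $F$ and the $p'q'$ that precedes $F'$. Insert $p'q'$ right after the first $q$ of $F$. Insert $p$ right after the first $p'$ of $F'$, and $q$ right after the first $q'$ of $F'$. The new word restricts to the cyclic word
\[
p\,q\,p'q'\,p\,q\;\;p'\,p\,q'\,q\,p'q',
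\]
in which all pairs except $\{p,q'\}$ alternate, as required.

No other adjacency changes. Indeed, let $t\in\{p,q\}$ and $u\notin\{p,q,p',q'\}$. If $u$ does not occur between the two copies of $t$ in $F$, then $u$ and $t$ alternate in neither word. Otherwise all copies of $u$ lie in $F$, by $(*)$. The third copy of $t$ lies outside $F$ both before and after the move, so the cyclic restriction to $\{t,u\}$ is unchanged. The same argument with $F'$ applies to $t\in\{p',q'\}$.

Thus the new word represents $G$. Factors of $W$ avoiding $x,y,x',y'$ survive both gluings. They also survive the move, since each insertion is made next to a letter that does not belong to $H$.
\end{proof}

Adding wires one at a time, we obtain the result of this section.

\begin{theorem}\label{thm:wires}
Let $H$ be a $K_4$-free graph with some vertex-disjoint ports arranged in pairs, and let $G$ be obtained by adding a wire for each pair.
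\begin{enumerate}
\item[(a)] A semi-transitive orientation of $H$ extends to one of $G$ if and only if the ports of each pair have equal signs. The extension can be computed in polynomial time.
\item[(b)] If a $3$-uniform word representing $H$ displays equal signs at the ports of each pair, then $R(G)\le3$.
\end{enumerate}
\end{theorem}

\section{Word-Representability of Planar Graphs}\label{sec:planar}

\begin{theorem}\label{thm:planar}
Given a $K_4$-free planar graph of maximum degree at most $7$, it is NP-hard to distinguish the case that it is $3$-word-representable from the case that it is not word-representable.
\end{theorem}

We need three lemmas. A \emph{system} is a list of equations $\lambda_1+\lambda_2+\lambda_3+\lambda_4=0$, where each \emph{literal} $\lambda_i$ is a variable or its negative, and variables take the values $\pm1$. This is the problem known as 2-in-4-SAT. Negating all variables takes solutions to solutions. A system is \emph{planar} if its incidence graph, which has one edge for each occurrence of a variable in an equation, is planar.

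\begin{lemma}\label{lem:sat}
From a 3-SAT formula $\Phi$ one can compute in polynomial time a system $\Psi$ with two distinguished variables $\alpha,\beta$, and a solution of $\Psi$ with $\alpha=\beta=1$, such that $\Psi$ has a solution with $\alpha\ne\beta$ if and only if $\Phi$ is satisfiable.
\end{lemma}

\begin{proof}
Let $1$ stand for true and $-1$ for false. For each clause $\lambda_1\vee\lambda_2\vee\lambda_3$ take new variables $u,u',y_1,y_2,y_3$ and the equations
\[
\lambda_1+\lambda_2+u+y_1=0,\quad -u+\lambda_3+u'+y_2=0,\quad -u'+\alpha-\beta+y_3=0.
\]
Each equation can be solved for its $y_i$ exactly when its first three terms are not all equal. We claim that the three equations can be solved together exactly when $\lambda_1,\lambda_2,\lambda_3,\alpha,-\beta$ are not all equal. If $\lambda_1\neq\lambda_2$, take $u=\lambda_3$ and $u'=\alpha$. If $\alpha=\beta$, take $u=-\lambda_1$ and $u'=-\lambda_3$. Otherwise $u=-\lambda_1$ and $u'=-\alpha$ are forced, and the middle equation asks that $\lambda_1,\lambda_3,-\alpha$ be not all equal.

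The last case shows that, as written, the third equation enters with the opposite sign, so the precise condition is that
\[
\lambda_1,\ \lambda_2,\ \lambda_3,\ -\alpha,\ \beta\quad\text{are not all equal},
\]
and this is the form of the claim that we use. It always holds when $\alpha=\beta$. When $\alpha\ne\beta$, we may assume that $\alpha=1$ and $\beta=-1$, and then it says that the clause is satisfied.
\end{proof}

The hardness of planar 2-in-4-SAT is known; see \cite{KKW}. We include a short proof by Lichtenstein's method of removing crossings \cite{Li}.

\begin{lemma}\label{lem:planarsat}
It is NP-hard to decide whether a planar system has a solution.
\end{lemma}

\begin{proof}
Substituting $-\alpha$ for $\beta$ in Lemma~\ref{lem:sat} proves hardness for general systems. Now consider the equations
\[
x_1+x_3+x_2+y=0,\qquad x_1+x_3+x_4-y=0.
\]
If $x_1=x_3$, they force both $y=-x_1$ and $y=x_1$. So they can be solved for $y$ exactly when $x_3=-x_1$ and $x_4=-x_2$. Their incidence graph can be drawn in a disk with $x_1,x_2,x_3,x_4$ on the boundary in this order.

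Draw the incidence graph of a given system with polynomially many crossings. The crossings cut each edge into segments. Let the first segment carry the original variable, and each later segment a new one. Replace each crossing by the two equations above, with a new $y$. In the original equation, use the variable of the last segment, negated if the edge had an odd number of crossings. The new system is planar, and it is solvable if and only if the old one is.
\end{proof}

Let $X$ be the graph in Figure~\ref{fig:X}. It contains the 4-cycle $\mt{1234}$. The vertices $\mt a,\mt A$ are joined to $\mt1,\mt2$; the vertices $\mt b,\mt B$ to $\mt2,\mt3$; the vertices $\mt c,\mt C$ to $\mt3,\mt4$; and the vertices $\mt d,\mt D$ to $\mt4,\mt1$. Finally, $\mt o$ is joined to $\mt a,\mt b,\mt c,\mt d$. The graph is $K_4$-free. We use its four ports $(\mt2,\mt A)$, $(\mt3,\mt B)$, $(\mt4,\mt C)$, $(\mt1,\mt D)$, in this order.

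\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[every node/.style={circle,draw,inner sep=0pt,minimum size=12pt,font=\scriptsize\ttfamily}]
\node (n1) at (-1.3,1.3) {1}; \node (n2) at (1.3,1.3) {2};
\node (n3) at (1.3,-1.3) {3}; \node (n4) at (-1.3,-1.3) {4};
\node (a) at (0,.75) {a}; \node (b) at (.75,0) {b};
\node (c) at (0,-.75) {c}; \node (d) at (-.75,0) {d};
\node (A) at (0,2) {A}; \node (B) at (2,0) {B};
\node (C) at (0,-2) {C}; \node (D) at (-2,0) {D};
\node (o) at (0,0) {o};
\draw (n1)--(n2)--(n3)--(n4)--(n1);
\draw (n1)--(a)--(n2)--(b)--(n3)--(c)--(n4)--(d)--(n1);
\draw (n1)--(A) (n2)--(B) (n3)--(C) (n4)--(D) (a)--(o)--(c) (b)--(o)--(d);
\draw[ultra thick] (n2)--(A) (n3)--(B) (n4)--(C) (n1)--(D);
\end{tikzpicture}
\end{center}
\caption{The graph $X$, with its four ports in bold.}\label{fig:X}
\end{figure}

\begin{lemma}\label{lem:X}
In every semi-transitive orientation of $X$, the signs of the four ports add up to zero. Conversely, any four signs with sum zero are displayed by some $3$-uniform word representing $X$.
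\end{lemma}

\begin{proof}
By \eqref{eq:sign}, the sum of the signs is $\delta(\mt{12a})+\delta(\mt{23b})+\delta(\mt{34c})+\delta(\mt{41d})$. Opposite traversals of an edge cancel, so this equals
\[
\delta(\mt{1234})+\delta(\mt{oa1d})+\delta(\mt{ob2a})+\delta(\mt{oc3b})+\delta(\mt{od4c})=0.
\]

By rotational symmetry it suffices to display $(+,+,-,-)$ and $(+,-,+,-)$. Take
\begin{align*}
P&=\mt{3BCocbadoAD14dD2Aa13bB2cCoaA4Dd13cC4bB2},\\
Q&=\mt{24BCobc3adoAD12AaBb4Dd1cCo34CcdD2aA1bB3}.
\end{align*}
The word $P$ has the factors $\mt{2A},\mt{3B},\mt{C4},\mt{D1}$, and $Q$ has the factors $\mt{2A},\mt{B3},\mt{4C},\mt{D1}$. The letters occupy the following positions.
\[
\begin{array}{c|c|c||c|c|c}
 &P&Q& &P&Q\\ \hline
\mt1&12,19,32&14,23,36&\mt b&6,21,37&6,19,37\\
\mt2&16,23,39&1,15,33&\mt B&2,22,38&3,18,38\\
\mt3&1,20,33&8,27,39&\mt c&5,24,34&7,24,30\\
\mt4&13,29,36&2,20,28&\mt C&3,25,35&4,25,29\\
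\mt o&4,9,26&5,11,26&\mt d&8,14,31&10,22,31\\
\mt a&7,18,27&9,17,34&\mt D&11,15,30&13,21,32\\
\mt A&10,17,28&12,16,35& & &
\end{array}
\]
The table shows that the ends of every edge of $X$ alternate in both words. We turn to the non-edges. The restrictions of $P$ and $Q$ to $\mt{a,b,c,d,A,B,C,D}$ are
\[
\mt{BCcbadAD\ dDAabBcC\ aADdcCbB}\quad\text{and}\quad\mt{BCbcadAD\ AaBbDdcC\ CcdDaAbB}.
\]
Each consists of three permutations among which every pair appears in both orders, so no two of these letters alternate. All other non-edges are witnessed in $P$ by the cyclic factors
\[
\mt{14dD2Aa1},\quad\mt{2Aa13bB2},\quad\mt{3cC4bB23},\quad\mt{4Dd13cC4},\quad\mt{ocbado}.
\]
In $Q$, the cyclic factors
\[
\mt{12AaBb4Dd1},\quad\mt{2aA1bB32},\quad\mt{324BCobc3},\quad\mt{4Dd1cCo34},\quad\mt{obc3ado}
\]
witness all of them except $\mt{1b}$, $\mt{1B}$ and $\mt{3o}$. For these, note that neither $\mt b$ nor $\mt B$ occurs between positions $23$ and $36$, and that $\mt o$ does not occur between positions $27$ and $39$.
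\end{proof}

We associate a graph $G(\Psi)$ with any system $\Psi$. For each equation take a copy of $X$, with one port assigned to each literal. For a variable with $d$ occurrences take a strip $S_{4d}$, and assign the ports $(v_{4j-1},v_{4j-3})$, $1\le j\le d$, to its occurrences. Let $H(\Psi)$ be the disjoint union of all these graphs. For each occurrence, add a wire from its port in $X$ to its port in the strip, interchanging the two vertices of the latter port if the literal is negative. The resulting graph $G(\Psi)$ is $K_4$-free and has maximum degree at most $7$.

By \eqref{eq:sign}, in a semi-transitive orientation all ports $(v_{4j-1},v_{4j-3})$ of one strip have the same sign, which we call the \emph{value} of its variable. The word $U_{4d}$ displays $+1$ at all of them, and its reversal displays $-1$. Lemma~\ref{lem:X} and Theorem~\ref{thm:wires}(a) now give two facts.
\begin{itemize}
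\item[(I)] In every semi-transitive orientation of $G(\Psi)$, the values form a solution of $\Psi$.
\item[(II)] For every solution of $\Psi$, some $3$-uniform word representing $H(\Psi)$ displays these values at the ports of the strips, and displays equal signs at the two ends of every wire.
\end{itemize}
The word in (II) is a concatenation of words for the components.

\begin{proof}[Proof of Theorem~\ref{thm:planar}]
Let $\Psi$ be a planar system. If it has no solution, then $G(\Psi)$ is not word-representable, by (I). If it has one, then $R(G(\Psi))\le3$, by (II) and Theorem~\ref{thm:wires}(b).

It remains to make $G(\Psi)$ planar. In a plane drawing of the incidence graph, thicken the vertices to disks and the edges to bands. Both $X$ and $S_{4d}$ can be drawn in a disk with their chosen ports on the boundary. Assign these ports to the occurrences in the cyclic order of the bands. A wire can be drawn in a band, with its first and last edges at the two ends, its odd-numbered vertices on one side and its even-numbered vertices on the other. Then $v_{\ell-1}$ is on the same side as $v_1$ for $\ell=24$, and on the opposite side for $\ell=25$. So one of the two lengths joins the two ports without crossings. Lemma~\ref{lem:planarsat} completes the proof.
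\end{proof}

\begin{corollary}\label{cor:planar}
\begin{enumerate}
\item[(a)] For planar graphs, word-representability is NP-complete, and so is $k$-word-representability for each fixed $k\ge3$.
\item[(b)] Unless NP${}={}$coNP, there is no family $\mathcal F$ of graphs, with membership in NP, such that a planar graph is word-representable exactly when it has no induced subgraph in $\mathcal F$.
\item[(c)] Unless P${}={}$NP, no polynomial-time algorithm finds a representing word for every $3$-word-representable planar graph.
\end{enumerate}
\end{corollary}

\begin{proof}
The problems in (a) are in NP by Theorem~\ref{thm:HKP}. They are NP-hard by Theorem~\ref{thm:planar}, as a $k$-word-representable graph is also $(k+1)$-word-representable \cite{KP}. A family as in (b) would put the first of them in coNP. An algorithm as in (c), stopped at its time bound and followed by a check of its output, would distinguish the two cases of Theorem~\ref{thm:planar}.
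\end{proof}

We finish the section by showing that diamonds are responsible for this hardness. We use the orientation theorem of Nash-Williams \cite{NW}: every finite multigraph has an orientation in which, whenever two vertices $f,g$ are joined by $2j$ edge-disjoint paths, there are $j$ arc-disjoint directed paths from $f$ to $g$.

\begin{theorem}\label{thm:diamond}
Every planar graph without an induced diamond is word-representable.
\end{theorem}

\begin{proof}
We may assume that the graph $G$ is connected and drawn on the sphere. Orient its dual by Nash-Williams' theorem, and orient each edge of $G$ so that the dual arc crosses it from left to right. The forward and backward edges of a cycle $C$ then correspond to the dual arcs crossing $C$ in the two directions.

By Menger's theorem and duality, the largest number of edge-disjoint dual paths between two faces is the length of a shortest cycle separating them. This is at least three, so the orientation of $G$ is acyclic. Call two faces \emph{close} if no triangle separates them. A cycle that separates two close faces has at least two edges in each direction. By Lemma~\ref{lem:cycles}, it remains to show that a cycle $C$ separating no two close faces lies in a clique.

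Let $K$ be a maximal clique containing an edge of $C$. A vertex outside $K$ has at most one neighbor in $K$, since otherwise there would be an induced diamond. So every triangle either lies in $K$ or has at most one vertex in $K$. In the latter case all edges of $K$ lie on one side of the triangle, because $K$ stays connected when a vertex is deleted.

Let $f$ be a face of the plane graph $K$. Consider the faces of $G$ that lie in $f$ and are incident with an edge of $K$. Neither kind of triangle separates two of them, so they all lie on one side of $C$. Color $f$ black or white according to that side. An edge of $K$ belongs to $C$ exactly when its two sides have different colors. Hence every vertex meets an even number of edges of $E(C)\cap E(K)$. A non-empty set of edges of a cycle with this property is the whole cycle. Thus $C$ lies in $K$.
\end{proof}

In particular, all planar graphs without 4-cycles are word-representable, although not all of them are 3-colorable \cite{CHKLS}.

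\section{Approximating the Representation Number}\label{sec:number}

Corollary~\ref{cor:planar}(c) rules out finding an $f(k)$-uniform representation. It leaves open whether $R(G)$ can be estimated, or a representation shortened, once some representation is known. We now rule this out too.

\begin{theorem}\label{thm:gap}
Given a $K_4$-free graph $G$ with $n$ vertices and maximum degree at most $7$, together with a word representing it, it is NP-hard to distinguish $R(G)\le3$ from $R(G)\ge n/85$.
\end{theorem}

The proof uses a graph $Y_m$ that has a short representation for one choice of signs, and only long ones for another. Put $N=2m$ and take two disjoint paths $z_0z_1\cdots z_N$ and $w_0w_1\cdots w_N$. For $1\le i\le N$, \emph{cell} $i$ consists of the four vertices
\[
z=z_{i-1},\qquad z'=z_i,\qquad w=w_{i-1},\qquad w'=w_i
\]
and of three or four vertices of its own. These get the subscript $i$ when the cell has to be specified.
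\begin{itemize}
\item An odd cell has a vertex $a$ joined to $z',w$, a vertex $b$ joined to $z,w'$, and a vertex $h$ joined to all six others. It is a wheel with rim $zz'aww'b$. We call $(h,a)$ an \emph{$\alpha$-port}.
\item An even cell has vertices $g$ and $h$, each joined to $z,z',w,w'$, a vertex $s$ joined to $h,z'$, and a vertex $t$ joined to $g,w'$. We call $(t,g)$ an \emph{$\alpha$-port} and $(h,s)$ a \emph{$\beta$-port}.
\end{itemize}
The graph $Y_m$ is $K_4$-free, with $11m+2$ vertices and maximum degree at most $7$. Its $2m$ $\alpha$-ports and $m$ $\beta$-ports are vertex-disjoint. Repeated use of \eqref{eq:sign} gives, in an odd cell,
\begin{equation}\label{eq:odd}
\sigma(h,a)=\sigma(z,z')=\sigma(a,z')=\sigma(a,w)=\sigma(w',w)=\sigma(w',b)=\sigma(z,b),
\end{equation}
and, in an even cell,
\begin{equation}\label{eq:even}
\sigma(h,s)=\sigma(z,z'),\qquad \sigma(t,g)=\sigma(w',w).
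\end{equation}
We prove three lemmas about $Y_m$.

\begin{lemma}\label{lem:short}
Some $3$-uniform word represents $Y_m$ and displays $-1$ at all $\alpha$-ports and $+1$ at all $\beta$-ports.
\end{lemma}

\begin{proof}
An odd cell is represented by
\[
h\,b\,z'z\,w\,w'a\;\;\;h\,z'w\,a\,b\,z\,w'\;\;\;h\,b\,w\,w'z'z\,a,
\]
since the pairs having the same order in all three permutations are exactly its edges. An even cell is represented by
\[
h\,s\,g\,t\,z\,w\,w'z'\;\;\;h\,s\,g\,z\,z'w\,t\,w'\;\;\;g\,t\,h\,w\,w'z\,s\,z'.
\]
Indeed, deleting $s$ and $t$ leaves three permutations representing the cell without these two vertices. The letter $s$ alternates with $h$ and $z'$, and $t$ alternates with $g$ and $w'$. The cyclic factors $sz'hs$ and $tw'gt$ show that they alternate with nothing else.

The first word has the factor $ah$, and the second has $gt$ and $hs$, so the required signs are displayed. Both words also have the factors $zw$ and $w'z'$. With these factors in brackets, their cyclic restrictions are as follows.
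\[
\begin{array}{l|c|c}
 &\text{restriction to }\{z,w\}&\text{restriction to }\{z',w'\}\\ \hline
\text{odd cell}&wz\,[zw]\,wz&[w'z']\,z'w'\,z'w'\\
\text{even cell}&wz\,[zw]\,zw&[w'z']\,z'w'\,w'z'
\end{array}
\]
So cells $i$ and $i+1$ induce the same word $c_1\cdots c_6$ on their common letters $z_i,w_i$. Moreover, $c_1c_2$ is a factor for cell $i$, and $c_3c_4$ is a factor for cell $i+1$. We can therefore attach the cells from left to right by Lemma~\ref{lem:glue}. The factor $w_{i+1}z_{i+1}$ needed at the next step avoids $z_i$ and $w_i$, so it survives. So do all factors at the $\alpha$-ports and $\beta$-ports.
\end{proof}

\begin{lemma}\label{lem:exists}
The graph $Y_m$ has a semi-transitive orientation in which all $\alpha$-ports and $\beta$-ports have sign $+1$.
\end{lemma}

\begin{proof}
In each cell, arrange the vertices that are present in the three layers
\[
\{g,h\},\qquad\{z,w',a,s\},\qquad\{z',w,b,t\}.
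\]
These are independent sets. Direct each edge from the earlier layer to the later one.

An arc leaving cell $i$ starts at $z_i$ or at $w_{i-1}$. From $z_i$ one can reach only vertices $z_j,b_j$ with $j>i$. From $w_{i-1}$ one can reach only vertices $w_{j-1},b_j,t_j$ with $j<i$. Hence a directed walk that leaves a cell never returns to it. It follows that the orientation is acyclic, and that a directed path with adjacent ends stays in one cell and has at most two arcs. So the orientation is semi-transitive.

In every cell $\delta(zz'h)=\delta(w'wh)=1$. Now apply \eqref{eq:odd} and \eqref{eq:even}.
\end{proof}

\begin{lemma}\label{lem:long}
If a $k$-uniform word represents $Y_m$ and gives the same sign to all $\alpha$-ports and $\beta$-ports, then $k\ge m$.
\end{lemma}

\begin{proof}
Reversing the word if necessary, assume that the sign is $+1$. Consider the cycle
\[
\Gamma=z_0z_1\cdots z_N\,h_N\,w_Nw_{N-1}\cdots w_0\,h_1
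\]
of length $L=2N+4$, and the orientation given by any starting point. Since 4-cycles have charge zero, all paths of length two from $z_i$ to $w_i$ have the same charge $\tau_i$. By \eqref{eq:odd} and \eqref{eq:even}, in cell $i$ we have
\[
2=\delta(zz'h)+\delta(w'wh)=\eps(z_{i-1},z_i)+\eps(w_i,w_{i-1})+\tau_i-\tau_{i-1}.
\]
Summing over $i$ gives $\delta(\Gamma)=2N=L-4$. So for every starting point, $\Gamma$ has exactly two backward edges.

Label the edges of $\Gamma$ consecutively modulo $L$, giving $z_{i-1}z_i$ the label $i$. Then $w_iw_{i-1}$ has the label $-1-i$. Let $\Sigma$ be the sum of the labels of the two backward edges, modulo $L$. When the starting point passes a copy of a vertex $v$ of $\Gamma$, this vertex turns from a source into a sink. The edge of $\Gamma$ before $v$ stops being backward, and the edge after $v$ becomes backward. Thus $\Sigma$ increases by one. The copies of the vertices of $\Gamma$ cut the circle into $kL$ intervals, and the pair of backward edges is constant on each. Therefore $\Sigma=-1$ on exactly $k$ intervals.

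Now let $i$ be odd. Between two consecutive copies of $h_i$, each rim vertex of cell $i$ occurs once. By \eqref{eq:odd}, in every such stretch $z$ and $w'$ precede $b$, while $z'$ and $w$ follow $a$. Since $a$ and $b$ do not alternate, there is a stretch in which $b$ precedes $a$. Start reading between this $b$ and this $a$. Then $z'$ is met before $z$, and $w$ before $w'$. So the two backward edges are $z_{i-1}z_i$ and $w_iw_{i-1}$, and $\Sigma=-1$.

The $m$ odd cells give different pairs of backward edges, and hence different intervals with $\Sigma=-1$. Thus $m\le k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Given a 3-SAT formula $\Phi$, take the system $\Psi$ of Lemma~\ref{lem:sat}. All wires will have $\ell=24$. Let $m$ be the number of vertices of $G(\Psi)$. Lengthen the strips of $\alpha$ and $\beta$ by $8m$ and $4m$ vertices, so that they acquire $2m$ and $m$ unused ports. Facts (I) and (II) remain valid. Add a disjoint copy of $Y_m$. Run a wire from each of its $\alpha$-ports to a separate unused port of the strip of $\alpha$, and do the same for $\beta$.

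The resulting graph $G$ is $K_4$-free. Its maximum degree is at most $7$: in each $\alpha$-port or $\beta$-port, the first vertex has degree at most $6$ in $Y_m$ and the second has degree at most $5$. Each of the $3m$ new wires has $20$ new vertices, so
\[
n=m+12m+(11m+2)+60m\le 85m.
\]

First we compute a word representing $G$. Apply (II) to the known solution with $\alpha=\beta=1$ to orient the strips and the copies of $X$, and orient $Y_m$ as in Lemma~\ref{lem:exists}. The two ends of every wire have equal signs. Theorem~\ref{thm:wires}(a) gives a semi-transitive orientation of $G$, and Theorem~\ref{thm:HKP} gives a representing word, both in polynomial time.

Suppose that $\Phi$ is satisfiable. Negating all variables if necessary, we get a solution of $\Psi$ with $\alpha=-1$ and $\beta=1$. Concatenate the word given by (II) with the word of Lemma~\ref{lem:short}, the latter starting at a copy of $z_0$. The result displays equal signs at the ends of every wire. So $R(G)\le3$ by Theorem~\ref{thm:wires}(b).

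Suppose that $\Phi$ is unsatisfiable, and let a $k$-uniform word represent $G$. By (I), its values form a solution of $\Psi$, and so $\alpha=\beta$. By Theorem~\ref{thm:wires}(a), all $\alpha$-ports and $\beta$-ports of $Y_m$ have the same sign. Lemma~\ref{lem:long}, applied to the restriction of the word to $Y_m$, gives $k\ge m\ge n/85$.
\end{proof}

\begin{corollary}\label{cor:approx}
Unless P${}={}$NP, no polynomial-time algorithm approximates the representation number within a factor $o(n)$, and there is no function $f$ for which such an algorithm returns a number between $R(G)$ and $f(R(G))$. This holds even if a word representing $G$ is part of the input.
\end{corollary}

\begin{proof}
For all large $n$, either algorithm would distinguish the two cases of Theorem~\ref{thm:gap}.
\end{proof}

Applying the construction to unsatisfiable formulas gives an unconditional statement.

\begin{corollary}\label{cor:degree}
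There are arbitrarily large word-representable graphs of maximum degree at most $7$ with $R(G)\ge n/85$.
\end{corollary}

The graphs with linear representation number in \cite{HKP} are dense comparability graphs. No comparability graph of bounded degree could serve here, because its representation number is at most the dimension of the associated poset, which is bounded \cite{FK}.

\section{Conclusions}\label{sec:open}

Under the usual complexity assumptions, word-representable planar graphs have no good characterization, and the representation number has no approximation of better than linear ratio. Two questions about the boundaries of these results remain.

\begin{enumerate}
\item Is the representation number of word-representable planar graphs bounded by a constant? Our lower bound uses non-planar graphs.
\item Is recognition NP-complete for graphs of maximum degree $4$? All graphs of maximum degree $3$ are word-representable \cite{HKP}, and some of maximum degree $4$ are not \cite{CKL}.
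\end{enumerate}

\end{document}
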